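\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cca}{\mathcal C_{\mathcal A}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\symbo}{\widetilde M^{\infty,\mathcal A}}

\begin{document}

\title[Wiener's lemma beyond polynomial growth]
{Wiener's lemma for almost diagonal operators beyond polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a matrix dominated by a solid convolution algebra
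has an inverse, or a one-sided inverse, of the same kind. No growth or
amenability condition is imposed on the underlying group. On every
Gelfand pair the answer is given by a family of weighted Hilbert
spaces, or equivalently by a Liouville property of the limit matrices.
On an arbitrary group it is given by the solid function spaces on which
the algebra acts. We deduce characterizations of the frames that have
dual molecules, in particular in Bergman spaces on all bounded
symmetric domains. We also find the exact condition for a generalized
Sj\"ostrand class to be closed under inversion, and show that the
Gelfand--Raikov--Shilov condition is not sufficient.
\end{abstract}
\maketitle

\section{Introduction}

We study the inverses of almost diagonal operators. The model result is
Wiener's lemma for matrices: if the diagonals of an invertible matrix on
$\ell^2(\bZ^d)$ have summable suprema, then so do the diagonals of its
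inverse \cite{Bas,GKW,Kur,Sjo}. Gr\"ochenig and Rzeszotnik \cite{GR}
replaced $\ell^1$ by a solid convolution algebra $\cA$ on a lattice, and
showed that the resulting matrix algebra $\cca$ describes a class
$\symbo$ of Weyl symbols. This turns the inversion theorems of
Sj\"ostrand \cite{Sjo} and Beals \cite{Bea} into statements about a
commutative Banach algebra.

Wiener's lemma has since been extended to discrete groups of polynomial
growth and to related classes \cite{FGL,Tes}. It is false for the affine
group and for wavelet matrices \cite{FL,Tch}, and for semisimple groups
it fails already for convolution operators \cite{EM}. For such groups
Romero, van Velthoven and Voigtlaender \cite{RVV} found a perturbative
substitute. It applies to operators close to the identity, and it
produces dual molecules for sufficiently dense sampling sets. We look
for necessary and sufficient conditions, and ask three questions.
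\begin{itemize}
\item What must replace invertibility on $\ell^2$ when the index set
grows exponentially?
\item An almost diagonal inverse is bounded on all the associated
function spaces. Is there a converse?
\item For exactly which $\cA$ does invertibility on $L^2$ suffice in the
class $\symbo$?
\end{itemize}

Our matrices are indexed by relatively separated families in a
homogeneous space $X=G/K$, with $K$ compact. They are dominated by
kernels from a solid algebra $\cA$ of invariant kernels on $X$. In the
first two theorems the kernels of bounded propagation are dense in
$\cA$. Let $r(a)$ be the spectral radius in $\cA$. A weight is called
superharmonic if it is a local average of a measure $\nu$ with
$a\nu\le r(a)\nu$ for all $a\ge0$ in $\cA$.

\vspace{3mm}

\textbf{Theorem A.} (Gelfand Pairs) \emph{Let $\cA$ be commutative and
involutive. A matrix $A\in\cca$ has a left inverse in $\cca$ if and only
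if it is bounded below, with one constant, on all Hilbert spaces
$\ell^2(\psi/\phi)$ with $\phi$ and $\psi$ superharmonic. This holds if
and only if every limit matrix of $A$ is injective on the K\"othe dual
of $\cA$.}

\vspace{3mm}

For $\cA=\ell^1(\bZ^d)$ the superharmonic weights are constant, and
Theorem~A is the classical lemma together with its one-sided form
\cite{ABK}. But the theorem applies equally to Riemannian symmetric
spaces, regular trees and Bruhat--Tits buildings, and to exponential
weights. For the integrable kernels on a symmetric space, its last
condition says that no limit equation has a nonzero solution with
bounded spherical means. Commutativity cannot be dropped
(Example~\ref{ex:free}). Without it we have the following result.

\vspace{3mm}

\textbf{Theorem B.} (Arbitrary Groups) \emph{Let $G$ be any second
countable locally compact group, and let $\cA$ consist of integrable
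kernels. A matrix $A\in\cca$ has a right inverse in $\cca$ if and only
if it is surjective on every solid space on which $\cA$ acts. The
spectrum of a square matrix in $\cca$ is the union of its spectra on
these spaces.}

\vspace{3mm}

This is a converse to the spectral invariance on function spaces in
\cite[Corollary~3.1]{GR}. It implies that a family of molecules has dual
molecules as soon as it gives atomic decompositions of all the
associated coorbit spaces. The test spaces in Theorem~B are general solid
modules. They need not be Lebesgue spaces or be invariant under left
translations, and so this criterion is less explicit than Theorem~A.

Next we return to the Weyl calculus, with no density assumption.

\vspace{3mm}

\textbf{Theorem C.} (Inverse-Closedness) \emph{The operators with
symbols in $\symbo$ form an inverse-closed subalgebra of $\cB(L^2)$ if
and only if $r(a)=\|a\|_1$ for all $a\ge0$ in $\cA$. This fails for some
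algebras $\ell^\infty_v$, where $v$ may be taken between any two
polynomial weights $\langle\cdot\rangle^s$ and $\langle\cdot\rangle^{s'}$
with $2d<s<s'$.}

\vspace{3mm}

The second assertion corrects \cite[Theorem~3.2 and Example~3.2]{GR},
where the Gelfand--Raikov--Shilov (GRS) condition is stated to be
sufficient. That criterion is valid when the finitely supported
sequences are dense in $\cA$. The applications of \cite{GR} to polynomial
weights and to $S^0_{0,0}$ are not affected.

\vspace{3mm}

\textbf{Theorem D.} (Sampling) \emph{In the weighted Bergman spaces
\textup{(}with parameter $s\ge2$\textup{)} of a bounded symmetric domain,
a relatively separated family admits a sampling expansion by molecules
if and only if each of its weak limits is a set of uniqueness for the
holomorphic functions with bounded weighted $K$-means.}

\vspace{3mm}

For the disk, sampling is well understood through the work of Seip and
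Luecking \cite{Seip,Lue}. For Gabor frames a characterization by weak
limits is given in \cite{GOR}.

The proof in \cite{GR} follows Baskakov and Bochner--Phillips
\cite{Bas,BP}, and uses Fourier series on the dual group. We use
positivity instead. A product of commuting resolvents is almost
superharmonic for many kernels at once, and such a product will dominate
the inverse. Several ingredients are borrowed. Conjugation by weights
goes back to Combes and Thomas \cite{CT}. Passing to limits at
near-maximum points is Beurling's method \cite{Beu}; see also \cite{RRS}.
Our localization of norms follows \cite{Sjo,SpW}. The weight in
Theorem~C is a compound sum, like the examples of Shimura and Watanabe
\cite{SW} for tails of probability distributions.

The paper is organized as follows. Section~2 introduces the matrix
algebras. Theorems~A, B and~C are proved in Sections~3, 4 and~5.
Section~6 treats molecules and Theorem~D. The weight for Theorem~C is
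constructed in the Appendix.

\section{Preliminaries}

\textbf{Invariant Kernels.} Let $G$ be a second countable locally
compact group, $K$ a compact subgroup, $X=G/K$ and $o=K$. We fix an
invariant Radon measure on $X$, and an invariant metric $d$ whose closed
balls are compact. An \emph{invariant kernel} is a function
$a(gK,hK)=\alpha(g^{-1}h)$, where $\alpha$ is locally integrable and
bi-invariant under $K$. We write
\[
ab(x,y)=\int a(x,z)b(z,y)\,dz,\qquad a\nu(x)=\int a(x,y)\,d\nu(y),
\]
and $a^t(x,y)=a(y,x)$, $a^{>R}=a\,\mathbf 1_{\{d>R\}}$. Functions are
identified with measures. Let $\cD$ be the algebra of continuous
invariant kernels that vanish when $d(x,y)$ is large. The pair $(G,K)$ is
a \emph{Gelfand pair} if $\cD$ is commutative.

\begin{definition}
A \emph{solid algebra} is a Banach algebra $\cA\supseteq\cD$ of invariant
kernels such that $|a|\le|b|$ and $b\in\cA$ imply $a\in\cA$ and
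$\|a\|\le\|b\|$. It is \emph{involutive} if transposition preserves $\cA$
and its norm. It is \emph{integrable} if $\int|a(o,y)|\,dy<\infty$ for
all $a\in\cA$.
\end{definition}

\emph{Except in Section~5 and the Appendix, we assume that $\cD$ is dense
in $\cA$.} Weighted $L^1$-algebras are the main examples. The positive
cone $\cA_+$ then has a dense sequence in $\cD_+$, and
$\|a^{>R}\|\to0$ as $R\to\infty$. As in any Banach function space,
positive functionals on $\cA$ are continuous, and convergent sequences
have subsequences that converge almost everywhere.

We put
\[
\chi=\max(2-d,0),\qquad \tilde a=\chi a\chi,\qquad c_0=\chi\chi(x,x)>0 .
\]
The kernel $\tilde a$ is continuous, and
\begin{equation}\label{eq:tail}
\tilde a(x,y)=\widetilde{a^{>R}}(x,y)\qquad\text{if } d(x,y)>R+4 .
\end{equation}

\textbf{Matrices.} An \emph{index set} is a countable set $I$ with a map
$i\mapsto x_i\in X$ such that the number of indices in a unit ball is
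bounded. We write $i$ for $x_i$ in the arguments of functions. We choose
a symmetric $\theta\in\cD_+$ with
$\sum_j\chi(x,j)\chi(j,y)\le\theta(x,y)$ for the index sets under
discussion and for all one-point sets. For $a,b\in\cA_+$ and $\nu\ge0$
we then have
\begin{equation}\label{eq:sum}
\sum_j\tilde a(x,j)\,\chi\nu(j)\le\chi a\theta\nu(x),\qquad
\sum_j\tilde a(x,j)\tilde b(j,y)\le\widetilde{a\theta b}(x,y).
\end{equation}

\begin{definition}
A matrix $A=(A_{ij})_{i\in I,j\in J}$ belongs to $\cca(I,J)$ if
$|A_{ij}|\le\tilde a(i,j)$ for some $a\in\cA_+$, called an
\emph{envelope} of $A$. The norm $\|A\|$ is the infimum of $\|a\|$ over
all envelopes.
\end{definition}

These spaces are complete, and $\|AB\|\le\|\theta\|\,\|A\|\,\|B\|$ by
\eqref{eq:sum}. A bounded matrix supported in the band $\{d\le R\}$
belongs to $\cca$, with norm at most $C_R\sup|A_{ij}|$. On a lattice,
$\cca$ is the algebra of \cite{GR}. For $\cA=L^1$, the matrices in $\cca$
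are those with an envelope in the two-sided Wiener amalgam space on $G$,
as in \cite{RVV}. Such an envelope always has a $K$-bi-invariant majorant
in the same space. Hence for semisimple groups with finite center this
standard class is governed by a commutative algebra.

\textbf{Limit Matrices.} Fix a sequence $g_n\in G$ and a free ultrafilter
on $\mathbb N$. Let $I'$ consist of the sequences $(i_n)$ in $I$ for which
$g_n^{-1}x_{i_n}$ is bounded. Two sequences are identified if they agree
on a set of the ultrafilter, and $(i_n)$ is placed at
$\lim g_n^{-1}x_{i_n}$. Then $I'$ is an index set, called a \emph{weak
limit} of $I$. The matrix $A'=(\lim A_{i_nj_n})\in\cca(I',J')$ is a
\emph{limit matrix} of $A$. It has the same envelopes as $A$. Constant
sequences $g_n$ are allowed, so $A$ is one of its limit matrices.

\textbf{Function Spaces.} The \emph{K\"othe dual} $\cA^\times(J)$ is the
space of sequences $u$ such that $\sum_j\tilde a(x,j)|u_j|<\infty$ for
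all $a\in\cA_+$ and $x\in X$. For a weight $m$ on $X$, the space
$\ell^2(m)$ has the norm $\|f\|_m^2=\sum_j|f_j|^2m(j)$.

An \emph{$\cA$-space} is a solid Banach space $Y$ of functions on $X$ with
$\|aF\|_Y\le C\|a\|\,\|F\|_Y$ for $a\in\cA$. Its sequence space is
$Y(J)=\{u:\chi|u|\in Y\}$, where $\chi|u|=\sum_j|u_j|\chi(\cdot,j)$. If
$A$ has the envelope $a$, then $\chi|Au|\le\theta a\chi|u|$. Hence $A$
maps $Y(J)$ boundedly into $Y(I)$.

\section{Commutative Algebras}

In this section $(G,K)$ is a Gelfand pair and $\cA$ is involutive. Then
$\cA$ is commutative, so the spectral radius $r$ is a continuous seminorm.

\begin{definition}
The class $\cP$ of \emph{superharmonic weights} consists of the functions
$\chi\nu$, where $\nu\ne0$ is a positive Radon measure with
$a\nu\le r(a)\nu$ for all $a\in\cA_+$.
\end{definition}

\begin{example}\label{ex:P}
On a lattice, the GRS condition says that $r(\delta_\lambda)=1$ for all
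$\lambda$. Then $\cP$ consists of the positive constants. On a symmetric
space of noncompact type with $\cA=L^1$, the class $\cP$ contains all
Poisson integrals of nonzero positive measures on the Furstenberg
boundary.
\end{example}

\begin{theorem}\label{thm:A}
For $A\in\cca(I,J)$ the following are equivalent.
\begin{itemize}
\item[(i)] $BA=\Id$ for some $B\in\cca(J,I)$.
\item[(ii)] There is $c>0$ such that $\|Af\|_m\ge c\|f\|_m$ for all
finitely supported $f$ and all $m=\psi/\phi$ with $\phi,\psi\in\cP$.
\item[(iii)] Every limit matrix $A'$ is injective on $\cA^\times(J')$.
\item[(iv)] If $A'$ is a limit matrix, $A'u=0$ and $|u|\le\phi$ for some
$\phi\in\cP$, then $u=0$.
\end{itemize}
\end{theorem}

\textbf{Almost Superharmonic Weights.} Fix a symmetric $a\in\cA_+$. Choose
$R_l\uparrow\infty$ with $\|a^{>R_l}\|\le2^{-l}$. Choose
$\theta_l\in\cD_+$, positive on $\{d\le l\}$, with $\chi\theta_l\ge2$ on
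$\{d\le l+2\}$. Put
\[
a_1=\Big(a+\sum_{l\ge1}l\,a^{>R_l}\Big)\theta
+\sum_{l\ge1}2^{-l}\theta_l/\|\theta_l\| ,
\]
and let $a_2,a_3,\ldots\in\cD_+$ be dense in $\cA_+$. We denote by $\cP_n$
the set of functions $\chi\nu$, where $\nu\ne0$ is a positive Radon
measure with
\begin{equation}\label{eq:Pn}
a_k\nu\le\big(r(a_k)+1/n\big)\nu\qquad(1\le k\le n).
\end{equation}
Thus $\cP\subseteq\cP_n$. Both sets are invariant under $G$ and under
positive scalars.

\begin{lemma}\label{lem:weights}
There are constants $M$ and $C_R$, and a function $\eps(R)\to0$, such
that \textup{(a)} and \textup{(b)} hold for all $n$ and all
$\phi\in\cP_n$.
\begin{itemize}
\item[(a)] $0<\phi(x)\le C_R\,\phi(y)$ whenever $d(x,y)\le R$.
\item[(b)] $\sum_j\tilde a(x,j)\phi(j)\le M\phi(x)$, and the terms with
$d(x,j)>R$ contribute at most $\eps(R)\phi(x)$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(c)] If $\phi_n\in\cP_n$ and $\phi_n(o)=1$, then a subsequence
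converges locally uniformly to an element of $\cP$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi=\chi\nu$ and $t=r(a_1)+1$, so that $\chi a_1\nu\le t\phi$.

(a) For $d(x,y)\le l$, both $\phi(x)$ and $\nu(B(y,l))$ are at most
$\chi\theta_l\nu(y)\le2^l\|\theta_l\|\,t\,\phi(y)$. Since $\nu\neq0$, this
also shows that $\phi>0$.

(b) By \eqref{eq:sum} the full sum is at most
$\chi a\theta\nu(x)\le t\phi(x)$. By \eqref{eq:tail} the terms with
$d(x,j)>R_l+4$ contribute at most
$\chi a^{>R_l}\theta\nu(x)\le(t/l)\phi(x)$.

(c) By the proof of (a), the measures $\nu_n$ are locally bounded. Let
$\nu$ be the vague limit of a subsequence. For each $b\in\cD$ we have
$b\nu_n\to b\nu$ locally uniformly along this subsequence. Hence
$\phi_n\to\chi\nu$, $\nu\ne0$, and $a_k\nu\le r(a_k)\nu$ for $k\ge2$. Every
$b\in\cA_+$ is a limit of such $a_k$, in norm and almost everywhere.
Fatou's lemma and the continuity of $r$ give $b\nu\le r(b)\nu$.
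\end{proof}

Suppose that $a$ is an envelope of $A$ and that $\phi,\psi\in\cP_n$. The
Cauchy--Schwarz inequality and (b) give
\[
\Big(\sum_j|A_{ij}f_j|\Big)^2\le M\phi(i)\sum_j|A_{ij}|\,|f_j|^2/\phi(j).
\]
Multiply by $\psi(i)/\phi(i)$, sum over $i$, and use (b) and the symmetry
of $\tilde a$. This yields
\begin{equation}\label{eq:schur}
\big\||A|f\big\|_m\le M\|f\|_m,\qquad
\big\||A^{>R}|f\big\|_m\le\eps(R)\|f\|_m\qquad(m=\psi/\phi).
\end{equation}
Here $A^{>R}$ retains the entries with $d(i,j)>R$, and $|A|$ is the
entrywise modulus.

\textbf{Products of Resolvents.} Let $t_k=r(a_k)+1/n$. In the unitization
of $\cA$ define
\[
\Gamma_n=\prod_{k=1}^n(1-a_k/t_k)^{-1}(1-a_k^t/t_k)^{-1},\qquad
E_n=\chi\Gamma_n\chi .
\]
Each factor is a convergent geometric series with nonnegative terms. The
factors commute, and therefore
\[
\Gamma_n^t=\Gamma_n,\qquad a_k\Gamma_n\le t_k\Gamma_n\quad(k\le n).
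\]
The kernel $E_n$ is symmetric and strictly positive, and $E_n(x,x)\ge c_0$.
Also $E_n\le\tilde\gamma$ for some $\gamma\in\cA_+$. If $\mu\ne0$ is a
positive measure and $E_n\mu$ is finite everywhere, then
$\nu=\Gamma_n\chi\mu$ satisfies \eqref{eq:Pn}. Thus
\begin{equation}\label{eq:pot}
E_n\mu\in\cP_n .
\end{equation}
Together with Lemma~\ref{lem:weights}(c), this shows that $\cP$ is not
empty.

\begin{lemma}\label{lem:key}
Assume that $A$ has no left inverse in $\cca$. For every $n$ there are a
finitely supported $f$, an index $j\in J$, and weights
$\phi,\psi\in\cP_n$ such that
\begin{equation}\label{eq:key}
|f_j|>n\phi(j),\qquad |Af|\le\phi/c_0,\qquad
\|Af\|_{\psi/\phi}\le\frac1{c_0n}\|f\|_{\psi/\phi}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that, for all $j$ and all finitely supported $f$,
\begin{equation}\label{eq:point}
|f_j|\le n\sum_iE_n(j,i)\,|(Af)_i| .
\end{equation}
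The sums are finite by \eqref{eq:sum}. For fixed $j$, the functional
$Af\mapsto f_j$ then has norm at most one on a subspace of the
$\ell^1$-space with weight $nE_n(j,\cdot)$. The Hahn--Banach theorem gives
numbers $|B_{ji}|\le nE_n(j,i)$ with $f_j=\sum_iB_{ji}(Af)_i$. Thus
$B\in\cca$ and $BA=\Id$, contrary to the assumption.

Hence \eqref{eq:point} fails for some $f$ and $j$. Put
\[
\psi=E_n(\cdot,j),\qquad
\phi=\sum_i|(Af)_i|\,E_n(\cdot,i)+\eta\psi ,
\]
where $\eta>0$ is so small that $|f_j|>n\phi(j)$. By \eqref{eq:pot} both
functions belong to $\cP_n$, and $\phi(i)\ge c_0|(Af)_i|$. Finally,
\[
\|Af\|_{\psi/\phi}^2\le\frac1{c_0}\sum_i|(Af)_i|\psi(i)\le\frac{\phi(j)}{c_0},
\qquad
\|f\|_{\psi/\phi}^2\ge|f_j|^2\frac{\psi(j)}{\phi(j)}\ge c_0n^2\phi(j).
\qedhere
\]
\end{proof}

We also use a theorem of Monod \cite{Mon}: \emph{if $(G,K)$ is a Gelfand
pair, then $G=KS$ for a closed amenable subgroup $S$.} In particular, $S$
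is transitive on $X$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $a$ be a symmetric envelope of $A$. When (i) is assumed, let it be an
envelope of $B$ as well.

(i) $\Rightarrow$ (ii). Apply \eqref{eq:schur} to $B$.

(i) $\Rightarrow$ (iii). Take any $\phi\in\cP$. Lemma~\ref{lem:weights}
gives
\[
\sum_{i:\,d(j,i)>R}|B_{ji}A_{ik}|\le M\eps(R)\,\frac{\phi(j)}{\phi(k)}
\le MC_{d(j,k)}\,\eps(R).
\]
So the identity $BA=\Id$ passes to limit matrices: $B'A'=\Id$. For
$u\in\cA^\times(J')$, the double series $B'A'u$ converges absolutely by
\eqref{eq:sum}. Hence $u=B'(A'u)$.

(iii) $\Rightarrow$ (iv). If $|u|\le\phi\in\cP$, then
$\sum_j\tilde b(x,j)|u_j|\le r(b\theta)\phi(x)$ for every $b\in\cA_+$. So
$u\in\cA^\times$.

(iv) $\Rightarrow$ (i). Assume that (i) fails. For each $n$ take $f$ and
$\phi$ from Lemma~\ref{lem:key}. The maximum of $|f|/\phi$ exceeds $n$ and
is attained at some $j_n$. After multiplying $f$ and $\phi$ by suitable
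constants, we obtain $u_n$ and $\phi_n\in\cP_n$ with
\[
|u_n|\le\phi_n,\qquad |u_n(j_n)|=\phi_n(j_n)=1,\qquad
|Au_n|\le\phi_n/(c_0n).
\]
Choose $g_n$ with $g_no=x_{j_n}$. Along a subsequence,
$\phi_n\circ g_n\to\phi\in\cP$. Let $A'$ and $u$ be the limits of $A$ and
$u_n$ along this subsequence and a free ultrafilter. Then $u\ne0$ and
$|u|\le\phi$. The tails of the series for $Au_n$ are uniformly small by
Lemma~\ref{lem:weights}(b). Hence $A'u=0$, and (iv) fails.

(ii) $\Rightarrow$ (i). Assume that (i) fails and let $\delta>0$. Choose $R$
with $\eps(R)\le\delta$. For each $n$, take $f$ and $m_n=\psi_n/\phi_n$ from
Lemma~\ref{lem:key}. We first localize $f$, and then replace $m_n$ by a
weight that is allowed in (ii).

Since $S$ is amenable, there is $\xi\in C_c(S)$ with $\|\xi\|_{L^2(S)}=1$
and
\[
\|\xi(p^{-1}\cdot)-\xi\|_{L^2(S)}\le\delta/M
\qquad\text{for } p\in S,\ d(o,po)\le R .
\]
For each index $k$ in $I$ or $J$, choose $p_k\in S$ with $p_ko=x_k$, and put
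$\eta_k=\xi(p_k^{-1}\cdot)$. Then $\|\eta_k\|_2=1$, and
$\|\eta_i-\eta_j\|_2\le\delta/M$ if $d(i,j)\le R$. For $g\in S$ let
$f^g=(\eta_j(g)f_j)_j$. This sequence is supported in a ball $B(go,D)$,
where $D$ depends only on $\xi$. We have
\[
(Af^g)_i=\eta_i(g)(Af)_i+\sum_jA_{ij}\big(\eta_j(g)-\eta_i(g)\big)f_j .
\]
By Minkowski's inequality, the $L^2(S)$-norm of this function of $g$ is at
most the $i$th entry of $|Af|+(\delta/M)|A||f|+2|A^{>R}||f|$. For large
$n$, \eqref{eq:schur} and \eqref{eq:key} now give
\[
\int_S\|Af^g\|_{m_n}^2\,dg\le(4\delta)^2\|f\|_{m_n}^2
=(4\delta)^2\int_S\|f^g\|_{m_n}^2\,dg .
\]
Hence there are $g_n\in S$ and $F_n\ne0$, supported in $B(g_no,D)$, with
$\|AF_n\|_{m_n}\le4\delta\|F_n\|_{m_n}$. The band part $A_0=A-A^{>R}$ then
satisfies $\|A_0F_n\|_{m_n}\le5\delta\|F_n\|_{m_n}$.

Normalize $\phi_n$ and $\psi_n$ to equal $1$ at $g_no$. Along a
subsequence, $\phi_n\circ g_n\to\phi$ and $\psi_n\circ g_n\to\psi$ with
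$\phi,\psi\in\cP$. The weight $m_n'=(\psi/\phi)\circ g_n^{-1}$ is allowed in
(ii). Moreover $m_n'/m_n\to1$ uniformly on $B(g_no,D+R)$, and this ball
carries both $F_n$ and $A_0F_n$. So
$\|A_0F_n\|_{m_n'}\le6\delta\|F_n\|_{m_n'}$ for large $n$. By
\eqref{eq:schur} we get $\|AF_n\|_{m_n'}\le7\delta\|F_n\|_{m_n'}$. Since
$\delta$ is arbitrary, (ii) fails.
\end{proof}

\begin{corollary}[Wiener's Lemma]\label{cor:A}
A matrix $A\in\cca(I,I)$ is invertible in $\cca$ if and only if it is
invertible on all spaces $\ell^2(\psi/\phi)$, $\phi,\psi\in\cP$, with
uniformly bounded inverses.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{eq:schur}. The dual of $\ell^2(\psi/\phi)$ is
$\ell^2(\phi/\psi)$. So for sufficiency we may apply Theorem~\ref{thm:A} to
both $A$ and $A^*$.
\end{proof}

By Example~\ref{ex:P}, on a lattice with the GRS condition the corollary
says that $\cca$ is inverse-closed in $\cB(\ell^2)$.

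\begin{example}\label{ex:free}
Let $X=G$ be the free group on two generators $s,t$, and let
$\cA=\ell^1(G)$. Then $\cP$ consists of constants and
$\cA^\times=\ell^\infty$. Take an infinite word in $s,t$ that contains
every finite word in these two letters. Let $y_n$ be its prefix of length
$n$. Let $T$ have the entry $1$ at the positions $(y_n,y_{n+1})$, and zeros
elsewhere. Then $T$ and its limit matrices are contractions on $\ell^2$ and
$\ell^\infty$. So $A=\Id-\frac23T$ satisfies (ii), (iii) and (iv). But
$A^{-1}=\sum(\frac23)^nT^n$ has $2^n$ diagonals with supremum
$(\frac23)^n$ for each $n$. Thus (i) fails.
\end{example}

\section{Arbitrary Groups}

Now $G$ and $K$ are arbitrary, and $\cA$ is integrable. We assume neither
commutativity nor an involution. Integrability gives
\begin{equation}\label{eq:row}
\sum_j\tilde a(x,j)\le C\|a\|\qquad(a\in\cA_+,\ x\in X).
\end{equation}

\begin{theorem}\label{thm:B}
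For $A\in\cca(I,J)$ the following are equivalent.
\begin{itemize}
\item[(i)] $AB=\Id$ for some $B\in\cca(J,I)$.
\item[(ii)] $A$ maps $Y(J)$ onto $Y(I)$ for every $\cA$-space $Y$.
\item[(iii)] For every $f\in\{0,1\}^I$ there are $h\in\cA_+$ and a solution
of $Au=f$ with $|u_j|\le\sum_i\tilde h(j,i)f_i$.
\end{itemize}
\end{theorem}

The envelope in (iii) may depend on $f$. The point is to find one envelope
for all the columns of $B$.

\begin{proof}
(i) $\Rightarrow$ (ii) is clear.

(ii) $\Rightarrow$ (iii). Let $Y$ consist of the functions $F$ such that
$|F|\le h\chi f$ almost everywhere for some $h\in\cA_+$. Define $\|F\|_Y$ as
the infimum of $\|h\|$. Then $\|F\|_\infty\le C\|F\|_Y$, absolutely
convergent series converge in $Y$, and $Y$ is an $\cA$-space. Since
$\chi f\le h\chi f$ for a large $h\in\cD_+$, we have $f\in Y(I)$. Hence
$f=Au$ with $\chi|u|\le h\chi f$ for some $h\in\cA_+$. Applying $\chi$ and
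evaluating at $x_j$, we get $c_0|u_j|\le\sum_i\tilde h(j,i)f_i$.

(iii) $\Rightarrow$ (i). Apply (iii) to $f=\delta_i$, and use the solutions as
columns. This shows that every matrix with finitely many nonzero entries
belongs to $A\,\cca(J,I)$. So we may assume that $I$ is infinite.

For $h\in\cA_+$, $R\in\mathbb N$ and $i\in I$ define
\[
e_R(h,i)=\inf\Big\{\max_{k:\,d(k,i)\le R}|(Ab)_k-\delta_{ki}|\;:\;
|b_j|\le\tilde h(j,i)\text{ for all }j\Big\}.
\]
We have $e_R\le1$, and $|e_R(h,i)-e_R(h',i)|\le C\|h-h'\|$ by
\eqref{eq:row}. Choose indices $i_n$ with $d(i_n,i_m)\ge n+m$ for $n\neq m$
and
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}e_R(h,i_n)=\limsup_{i\to\infty}e_R(h,i)
\end{equation}
for all $R$ and all $h$ in a countable dense subset of $\cA_+$. This is
possible because there are only countably many conditions. By the Lipschitz
estimate, \eqref{eq:limsup} holds for \emph{every} $h\in\cA_+$.

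Now apply (iii) to $f=\sum_n\delta_{i_n}$, and obtain $h$ and $u$. We can
split $u=\sum_nb^{(n)}$ with $|b^{(n)}_j|\le\tilde h(j,i_n)$. Let $a$ be an
envelope of $A$. If $n>R+4$ and $d(k,i_n)\le R$, then
$f_k=\delta_{k,i_n}$. By \eqref{eq:tail}, \eqref{eq:sum} and
\eqref{eq:row},
\[
|(Ab^{(n)})_k-\delta_{k,i_n}|\le\sum_{m\ne n}\widetilde{a\theta h}(k,i_m)
\le C\big\|(a\theta h)^{>n-R-4}\big\|\longrightarrow0 .
\]
In view of \eqref{eq:limsup}, it follows that $e_R(h,i)\to0$ as
$i\to\infty$, for each $R$.

Choose $R(i)\to\infty$ so slowly that $e_{R(i)}(h,i)\to0$. Take near
minimizers as the columns of a matrix $B_0$. Then $B_0$ has the envelope
$h$. The matrix $N=\Id-AB_0$ belongs to $\cca$, and on each band its entries
tend to zero at infinity. The part of $N$ outside a wide band has small norm,
by \eqref{eq:tail}. Hence $N=N_0+N_1$, where $N_0$ has finitely many nonzero
entries and $\|\theta\|\,\|N_1\|<1$. Write $N_0=AB_1$ with $B_1\in\cca$. Then
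$A(B_0+B_1)=\Id-N_1$, which is invertible in $\cca$ by the Neumann series.
\end{proof}

\begin{corollary}[Spectral Invariance]
For every $A\in\cca(I,I)$,
\[
\mathrm{Sp}_{\cca}(A)=\bigcup_Y\mathrm{Sp}_{\cB(Y(I))}(A),
\]
where $Y$ runs over all $\cA$-spaces.
\end{corollary}

\begin{proof}
An inverse in $\cca$ acts on each $Y(I)$. Conversely, suppose that $A$ is
bijective on each $Y(I)$. Then it has a right inverse $B\in\cca$, and
$A(BA-\Id)=0$. Since $A$ is injective on $L^\infty(I)=\ell^\infty$, we get
$BA=\Id$. Apply this to $A-\lambda\Id$.
\end{proof}

\section{Pseudodifferential Operators}

In this section $\cA$ is any solid involutive convolution algebra on a
lattice $\Lambda\subset\bR^{2d}$ that contains all $\delta_\lambda$. The
finitely supported sequences need not be dense. By \cite[Theorem~3.1]{GR}
we have $\cA\subseteq\ell^1$, so $r(a)\ge\|a\|_1$ for $a\ge0$. Since
$\|\delta_\lambda\|\le Ce^{c|\lambda|}$, every sequence with Gaussian decay
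belongs to $\cA$. A matrix $A$ is in $\cca$ when
$h_A(\mu)=\sup_\lambda|A_{\lambda,\lambda-\mu}|$ is in $\cA$.

Let $\pi(z)$ denote the time-frequency shifts, and let
$\varphi(t)=2^{d/4}e^{-\pi|t|^2}$. Fix a bounded fundamental domain $Q\ni0$ of
$\Lambda$. For $T\in\cB(L^2(\bR^d))$ put
\[
k_T(w,z)=\langle T\pi(z)\varphi,\pi(w)\varphi\rangle,\qquad
h_T(\lambda)=\sup_{w-z\in\lambda+Q}|k_T(w,z)| .
\]
Let $\Psi_\cA$ be the set of $T$ with $h_T\in\cA$. By
\cite[Lemmas~4.1--4.3]{GR}, these are exactly the Weyl operators with symbols
in $\symbo$. Since $k_{ST}(w,z)=\int k_S(w,y)k_T(y,z)\,dy$, there is a
finitely supported $\beta\ge0$ such that
\begin{equation}\label{eq:beta}
h_{ST}\le\beta*h_S*h_T .
\end{equation}
Sj\"ostrand's theorem \cite{Sjo,Gro} says that $\Psi_{\ell^1}$ is
inverse-closed in $\cB(L^2)$.

\begin{theorem}\label{thm:C}
The following are equivalent.
\begin{itemize}
\item[(i)] $\Psi_\cA$ is inverse-closed in $\cB(L^2)$.
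\item[(ii)] $\cca$ is inverse-closed in $\cB(\ell^2)$.
\item[(iii)] $\cA$ is inverse-closed in $\cB(\ell^2)$.
\item[(iv)] $r(a)=\|a\|_1$ for all $a\in\cA_+$.
\end{itemize}
\end{theorem}

The implications from (iii) to (i) and (ii) are stated in \cite{GR}. We
include proofs that do not use the density of finitely supported sequences.

\begin{proof}
(ii) $\Rightarrow$ (iii) holds because the inverse of a convolution operator
is a convolution operator.

(iii) $\Rightarrow$ (iv). Convolution by $a\ge0$ has spectral radius
$\|a\|_1$ on $\ell^2$.

(iv) $\Rightarrow$ (ii). Let $A\in\cca$ be invertible on $\ell^2$. By
Corollary~\ref{cor:A}, $A^{-1}\in\mathcal C_{\ell^1}$. Let $S$ be the
truncation of $A^{-1}$ to a wide band, and put $N=\Id-SA=(A^{-1}-S)A$. Then
$h_N\in\cA$ and $\|h_N\|_1<1$. By (iv), $\sum h_N^{*n}$ converges in $\cA$.
Hence $A^{-1}=(\sum N^n)S\in\cca$.

(iv) $\Rightarrow$ (i). Let $T\in\Psi_\cA$ be invertible. By Sj\"ostrand's
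theorem, $|k_{T^{-1}}(w,z)|\le H(w-z)$ with $H\in L^1$. Put
\[
S=\iint_{|w-z|\le R}k_{T^{-1}}(w,z)\,
\langle\,\cdot\,,\pi(z)\varphi\rangle\,\pi(w)\varphi\,dw\,dz .
\]
Let $\Phi(z)=e^{-\pi|z|^2/2}$. As functions of $w-z$, the kernels $k_S$ and
$k_{T^{-1}-S}$ are dominated by
\[
\Phi*(H\mathbf 1_{|\cdot|\le R})*\Phi\qquad\text{and}\qquad
\Phi*(H\mathbf 1_{|\cdot|>R})*\Phi ,
\]
respectively. So $S\in\Psi_\cA$, and $\|h_{T^{-1}-S}\|_1\to0$ as
$R\to\infty$. For large $R$, the operator $N=\Id-ST=(T^{-1}-S)T$ therefore
satisfies $h_N\in\cA$ and $\|\beta*h_N\|_1<1$. By \eqref{eq:beta} and (iv),
$\sum N^n\in\Psi_\cA$. Hence $T^{-1}=(\sum N^n)S\in\Psi_\cA$.

(i) $\Rightarrow$ (iv). For an integer $L$, let
$D:\ell^2(L\Lambda)\to L^2$ be the operator
$Dc=\sum c_\lambda\pi(\lambda)\varphi$. The entries of $D^*D$ have modulus
$\Phi(\lambda-\mu)$. For large $L$ we thus have
$\|h_{D^*D-\Id}\|_\cA<1$, and so $(D^*D)^{-1}\in\cca$. Put
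$D'=(D^*D)^{-1}D^*$, so that $D'D=\Id$. By Gaussian decay, $DMD'\in\Psi_\cA$
for every matrix $M\in\cca$ on $L\Lambda$. Also $D'TD\in\cca$ for every
$T\in\Psi_\cA$.

Suppose that (iv) fails for some $a$. Passing to powers of $a$, we can make
$r(a)/\|a\|_1$ as large as we wish. Write $a=\sum_\mu\delta_\mu*a_\mu$, where
$\mu$ runs over representatives of $\Lambda/L\Lambda$ and each $a_\mu\in\cA_+$
is supported in $L\Lambda$. Then $r(a)\le\sum_\mu r(\delta_\mu)r(a_\mu)$, so
(iv) fails for some $a_\mu$. After scaling we have $b\in\cA_+$, supported in
$L\Lambda$, with $\|b\|_1<1<r(b)$.

Let $C_b$ be convolution by $b$. The operator $T=\Id-DC_bD'$ belongs to
$\Psi_\cA$, and it has the inverse $\Id+D(\sum_{n\ge1}C_b^n)D'$. By (i),
\[
\sum_{n\ge0}C_b^n=D'T^{-1}D\in\cca .
\]
Thus $\sum b^{*n}\in\cA$. By solidity the norms $\|b^{*n}\|$ are bounded, which
contradicts $r(b)>1$.
\end{proof}

\begin{theorem}\label{thm:counter}
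Let $2d<s<s'$. There is an even weight $v$ on $\bZ^{2d}$ with
\[
c\langle k\rangle^s\le v(k)\le C\langle k\rangle^{s'},\qquad
v^{-1}*v^{-1}\le Cv^{-1},
\]
such that $\ell^\infty_v$ is not inverse-closed in $\cB(\ell^2)$.
\end{theorem}

The proof is in the Appendix. With a constant multiple of its usual norm,
$\cA=\ell^\infty_v$ is a solid involutive algebra that satisfies the GRS
condition. By Theorem~\ref{thm:C}, some invertible operator in $\Psi_\cA$ has
its inverse outside $\Psi_\cA$. The argument in \cite{GR} deduces the spectrum
of $\cA$ from that of the subalgebra generated by the $\delta_\lambda$. Here
that subalgebra is not dense.

\section{Molecules}

\subsection{Coorbit Spaces}
Let $G$ be arbitrary, and let $\cA$ be integrable and involutive. By
\eqref{eq:row} and Schur's test, $\cca$ acts on $\ell^2$. Let
$\{g_i\}_{i\in I}$ be a Parseval frame of a Hilbert space, and assume that its
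Gram matrix $\Pi=(\langle g_k,g_i\rangle)_{i,k}$ belongs to $\cca$. For
integrable representations such frames are constructed in
\cite[Theorem~1.4]{RVV}.

As in \cite[Section~7]{GR}, a family $\{e_j\}_{j\in J}$ consists of
\emph{molecules} if $M=(\langle e_j,g_i\rangle)_{i,j}\in\cca(I,J)$. In the
coordinates given by $\{g_i\}$, the coorbit space \cite{FG} of $Y$ is
$\Pi Y(I)$, and the synthesis map $u\mapsto\sum u_je_j$ is $M$.

\begin{corollary}
For a family of molecules $\{e_j\}$ the following are equivalent.
\begin{itemize}
\item[(i)] There are molecules $\{e_j'\}$ with
$f=\sum_j\langle f,e_j'\rangle e_j$ for all $f$.
\item[(ii)] For every $\cA$-space $Y$, the synthesis map takes $Y(J)$ onto
the coorbit space of $Y$.
\end{itemize}
\end{corollary}

\begin{proof}
Note that $\Pi M=M$. Condition (i) says that $\Pi=MM'^*$, where $M'$ is the
matrix of $\{e'_j\}$. This gives (ii).

Under (ii), the block matrix $(M\ \ \Id-\Pi)$ satisfies
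Theorem~\ref{thm:B}(ii). So $MB_1+(\Id-\Pi)B_2=\Id$ with $B_1,B_2\in\cca$.
Multiplying by $\Pi$ on both sides gives $MB_1\Pi=\Pi$. The vectors
$e_j'=\sum_i\overline{(B_1\Pi)_{ji}}\,g_i$ have the matrix $M'=(B_1\Pi)^*$,
and so they satisfy (i).
\end{proof}

\subsection{Bergman Spaces}
Let $X$ be a bounded symmetric domain in its circular realization, with
$o=0$ and with Bergman kernel $k$. Let $G$ be the identity component of its
automorphism group. Then $(G,K)$ is a Gelfand pair, and we take $\cA=L^1$. Fix
$s\ge2$, and let
\[
\cE=\{\,x\mapsto F(x)\,k(x,x)^{-s/2}\;:\;F\text{ holomorphic on }X\,\}.
\]
Then $\cE\cap L^2(X)$ is the weighted Bergman space. We use the following
standard facts \cite{FK}.

For $g\in G$, the map $f\mapsto\omega_g\cdot f\circ g$ preserves $\cE$, where
$\omega_g$ is a unimodular function. The orthogonal projection onto
$\cE\cap L^2$ has the kernel
\[
P(x,y)=c_s\,k(x,y)^sk(x,x)^{-s/2}k(y,y)^{-s/2},
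\]
and $p=|P|$ is invariant, symmetric and integrable. Circular symmetry at $0$,
together with invariance, shows that $|f|\le C\chi|f|$ for $f\in\cE$. It also
shows that $Pf=f$ whenever $f\in\cE$ and $p|f|<\infty$. The first of these two
properties gives $p\le C\tilde p$.

Let $\cE^\times$ consist of those $f\in\cE$ for which
\[
\sup_{x\in X}\int_K|f(\kappa x)|\,d\kappa<\infty .
\]
Equivalently, $a|f|(0)<\infty$ for all $a\in\cA_+$. In that case $a|f|$ is
finite everywhere, because
$a|f|(x)\le C\chi a|f|(x)\le C\chi\theta_la|f|(0)$ for $l\ge d(0,x)$. So
$\cE^\times$ is invariant under $G$. For the unit ball of $\mathbb C^N$, the
condition reads
\[
\int_{|\zeta|=1}|F(\rho\zeta)|\,d\zeta\le C(1-\rho)^{-(N+1)s/2}.
\]

\begin{theorem}\label{thm:D}
For an index set $I$ in $X$ the following are equivalent.
\begin{itemize}
\item[(i)] There are $b\in\cA_+$ and $e_i\in\cE$ with
$|e_i|\le\tilde b(\cdot,i)$, such that $f=\sum_if(x_i)e_i$ for all
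$f\in\cE\cap L^2$.
\item[(ii)] No nonzero $f\in\cE^\times$ vanishes on a weak limit of $I$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cE_0$ be the span of the functions $P(\cdot,y)$. Suppose that the
expansion in (i) holds on $\cE_0$. Then it holds for every $f\in\cE^\times$, and
in particular on $\cE\cap L^2$. Indeed, we may insert it into $f=Pf$, and
Fubini's theorem applies because
$\sum_i\tilde b(x,i)\,p|f|(i)\le C\chi b\theta p|f|(x)<\infty$.

(i) $\Rightarrow$ (ii). Let $f\in\cE^\times$ vanish on the weak limit defined by
$g_n$. Applying the expansion to the translates of $f$ gives
\[
|f(x)|\le\sum_i\tilde b(x,g_n^{-1}x_i)\,|f(g_n^{-1}x_i)| .
\]
The terms at distance more than $R+4$ from $x$ contribute at most
$C\chi b^{>R}\theta|f|(x)$. This bound is independent of $n$ and tends to zero
as $R\to\infty$. The remaining terms tend to zero along the ultrafilter. So
$f=0$.

(ii) $\Rightarrow$ (i). Construct $\cP_n$ and $E_n$ as in Section~3, with $a=p$.
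We claim that for some $n$
\begin{equation}\label{eq:bergman}
|f(x)|\le n\sum_iE_n(x,i)|f(x_i)|\qquad(f\in\cE_0,\ x\in X).
\end{equation}
Suppose not. As in Lemma~\ref{lem:key}, we find $f_n\in\cE_0$ and
$\phi_n\in\cP_n$ with
\[
|f_n(x_i)|\le\phi_n(i)/c_0,\qquad L_n=\sup|f_n|/\phi_n>n .
\]
Here $L_n$ is finite, by Lemma~\ref{lem:weights}(b) for one-point sets. Choose
$g_n$ with $|f_n(g_no)|\ge\frac12L_n\phi_n(g_no)$. By
Lemma~\ref{lem:weights}(c) and Montel's theorem, a subsequence of
\[
\frac{\omega_{g_n}\cdot f_n\circ g_n}{L_n\,\phi_n(g_no)}
\]
converges locally uniformly to some $f\in\cE$. It satisfies
$|f(0)|\ge\frac12$ and $|f|\le\phi\in\cP$, and it vanishes on a weak limit of
$I$. Since $a\phi\le r(a)\phi$ for all $a\in\cA_+$, we have $f\in\cE^\times$.
This contradicts (ii) and proves the claim.

Let $q(c)=n\sum_iE_n(\cdot,i)|c_i|$, and let $V$ be the space of sequences $c$
for which $q(c)$ is finite everywhere. By \eqref{eq:bergman}, the map
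$(f(x_i))\mapsto\operatorname{Re}f$, $f\in\cE_0$, is well defined, real linear
and dominated by $q$. The real measurable functions modulo null sets form an
order complete vector lattice. The Hahn--Banach--Kantorovich theorem
\cite[Chapter~1]{AB} therefore extends this map to $V$, with the same
domination.

Complexifying, we get a linear map $U$ on $V$ with $|Uc|\le2q(c)$ and
$U(f(x_i))=f$ for $f\in\cE_0$. Put $\beta_i=U\delta_i$. Then
$|\beta_i|\le2nE_n(\cdot,i)$, so $\beta_i\in L^2$. Applying the bound on $U$ to
the tails of $(f(x_i))$ gives $f=\sum f(x_i)\beta_i$ almost everywhere, for
$f\in\cE_0$. Now let $e_i=P\beta_i\in\cE$. Then $f=\sum f(x_i)e_i$ on $\cE_0$,
and $|e_i|\le\tilde b(\cdot,i)$ with $b=2np\Gamma_n$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Decreasing $s'$, we may assume that $s'\le2s$. Let
$k_l=(2^{l!},0,\dots,0)$ for $l\ge1$. Then
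\begin{equation}\label{eq:lac}
\prod_{l<t}|k_l|=|k_t|^{o(1)}\qquad(t\to\infty).
\end{equation}
Put
\[
w_0(k)=\langle k\rangle^{-s'},\qquad
w_1=\sum_{l\ge1}|k_l|^{-s}(\delta_{k_l}+\delta_{-k_l}),\qquad
w=\eps(w_0+w_1).
\]
Recall that $\ell^\infty_{\langle\cdot\rangle^t}$ is a convolution algebra for
$t>2d$. Choose $\eps>0$ so small that $\|w\|_1<1$ and that
$\sigma=\sum_{n\ge0}w^{*n}$ converges in $\ell^\infty_{\langle\cdot\rangle^s}$.
Define
\[
u=\sum_{n\ge0}(n+1)^{-2}w^{*n},\qquad v=1/u .
\]
The polynomial bounds follow from $\frac\eps4w_0\le u\le\sigma$. We have
$u*u\le Cu$, because
\[
\sum_{i+j=n}(i+1)^{-2}(j+1)^{-2}\le C(n+1)^{-2}.
\]
The sequence $\delta_0-w$ belongs to $\ell^\infty_v$, and it has the inverse
$\sigma$ in $\ell^1$. It remains to show that $\sigma/u$ is unbounded.

Fix $N\ge1$, and let
\[
x_m=k_{m+1}+\dots+k_{m+N},\qquad \rho_m=\prod_{l=m+1}^{m+N}|k_l|^{-s}.
\]
Clearly $\sigma(x_m)\ge w^{*N}(x_m)\ge\eps^N\rho_m$. We claim that
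\begin{equation}\label{eq:claim}
w^{*n}(x_m)=o(\rho_m)\quad\text{as }m\to\infty,\qquad\text{for each }n<N .
\end{equation}
This implies $u(x_m)\le\big(o(1)+(N+1)^{-2}\big)\sigma(x_m)$. Since $N$ is
arbitrary, the theorem follows.

We have $w_0^{*i}\le C_iw_0$ for all $i\ge0$. So it suffices to prove the
estimate \eqref{eq:claim} for $w_1^{*n}*w_0$, with $0\le n<N$. Its value at
$x_m$ is the sum of
\[
|y_1|^{-s}\cdots|y_n|^{-s}\,\langle x_m-y_1-\dots-y_n\rangle^{-s'}
\]
over all $n$-tuples of points $\pm k_l$. We say that $\pm k_l$ has level $l$.
The tuples with an entry of level greater than $m+N$ contribute
$O(|k_{m+N+1}|^{-s})$, which is $o(\rho_m)$ by \eqref{eq:lac}.

For the other tuples, call a level $l\in(m,m+N]$ \emph{matched} if the tuple has
exactly one entry of that level, and this entry is $+k_l$. Since $n<N$, there is
a largest unmatched level $t\in(m,m+N]$. The entries of higher level give the
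factor $\prod_{t<l\le m+N}|k_l|^{-s}$. There are two cases.

If at least two entries have level $t$, they give a further factor
$|k_t|^{-2s}\le|k_t|^{-s'}$. Otherwise $+k_t$ does not occur in the tuple. Then,
for large $m$,
\[
|x_m-y_1-\dots-y_n|\ge|k_t|-2N|k_{t-1}|\ge|k_t|/2 ,
\]
which gives a factor $O(|k_t|^{-s'})$.

Summation over the remaining entries, and over the positions of the entries
already used, costs a constant that depends only on $N$ and $s$. So the tuples
with a given $t$ contribute at most
\[
C|k_t|^{-s'}\prod_{t<l\le m+N}|k_l|^{-s}
=C\rho_m\,|k_t|^{s-s'}\prod_{m<l<t}|k_l|^{s}.
\]
This is $o(\rho_m)$ by \eqref{eq:lac}. There are $N$ possible values of $t$, and
\eqref{eq:claim} follows.
\end{proof}

\end{document}
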